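\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[parfill]{parskip}
\usepackage[margin=1.25in]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\ce}{\mathcal E}
\newcommand{\cf}{\mathcal F}
\newcommand{\ssm}{\smallsetminus}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Int}{int}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the general bagpipe theorem]{Ends of non-metrizable surfaces:\\ a short proof of the general bagpipe theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the general bagpipe theorem of Fern\'andez-Bret\'on and Vlamis, which detects from its ends whether a surface consists of a Lindel\"of part and countably many long pipes. The proof uses only point-set topology and classical facts about surfaces. In particular it does not assume Nyikos's bagpipe theorem, which is proved along the way by minimizing an Euler characteristic.
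\end{abstract}

\maketitle

\section{Introduction}

Manifolds in this note are connected, Hausdorff and locally Euclidean, but they need not be metrizable. In dimension two, the basic structure theorem concerns manifolds that are \emph{$\omega$-bounded}, meaning that countable subsets have compact closure. Its building block is the \emph{long pipe}, an increasing union of $\omega_1$ annuli such as the product of a circle with the long ray (see Definition~\ref{def:pipe}).

\begin{Thm}[``The Bagpipe Theorem'', Nyikos {\cite[Theorem 5.14]{Nyikos}}]
An $\omega$-bounded $2$-manifold becomes a finite disjoint union of long pipes after a suitable compact subsurface is removed.
\end{Thm}

Fern\'andez-Bret\'on and Vlamis \cite{FV} extended this to countably many pipes attached to a metrizable bag. Their criterion involves the space of ends $\ce(M)$ and the \emph{end dichotomy property} (EDP), which asks that each end be either short or long. These terms are recalled in Section~\ref{sec:ends}. Throughout, ``countable'' includes finite and empty.

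\begin{Thm}[``The General Bagpipe Theorem'', {\cite[Theorems 1.4 and 4.16]{FV}}]
\label{thm:main}
For a $2$-manifold $M$, the following are equivalent.
\begin{enumerate}[(a)]
\item $M$ is of type I, it has the EDP, and $\ce(M)$ is second countable.
\item $M$ contains countably many pairwise-disjoint long pipes whose union has Lindel\"of complement.
\item There is an open Lindel\"of set $U\subseteq M$ such that $\cl(U)$ is a surface with compact boundary components and $M\ssm U$ is the union of a countable, locally finite family of pairwise-disjoint bordered long pipes.
\end{enumerate}
All three conditions hold if $M$ has the EDP and $\ce(M)$ is countable.
\end{Thm}

The proof in \cite{FV} first splits off ``long trunks''. To do so it builds a candidate bag as an open submanifold, determines the ends of that submanifold by means of a relative Freudenthal compactification, and applies a metrizability criterion to it. Nyikos's theorem is then quoted to turn the trunks into pipes.

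The proof given here consists of two independent observations.
\begin{enumerate}
\item Under the hypotheses, \emph{every} closed subset of the Freudenthal compactification that contains only short ends meets $M$ in a Lindel\"of set. So we may delete any open neighborhoods of the long ends, and we never have to study the ends of what remains.
\item Among compact subsurfaces with no bounded complementary component, enlarging never raises the Euler characteristic. In an $\omega$-bounded surface there is a minimizer, and beyond it one can add only annuli.
\end{enumerate}
Trunks and relative compactifications are not needed, and neither is any theorem about non-metrizable surfaces. We do not reprove the higher-dimensional trunk decomposition of \cite[Theorem 4.6]{FV}.

Several ingredients come from earlier work. The count of components in Proposition~\ref{prop:lindelof} is adapted from \cite[Proposition 3.7]{FV}; what changes is that it is applied to an arbitrary closed set. That long ends are isolated and have $\omega$-bounded neighborhoods was observed in \cite[\S4.1]{FV}. Transfinite exhaustion by compact subsurfaces, and the idea that $\omega$-boundedness limits their complexity, are due to Nyikos, who expresses the latter through homology (\cite[Corollary 5.11]{Nyikos}; see also \cite[\S2]{GabardHairy}). Our minimizer is a relative of Gabard's ``soul'' \cite[\S2.11]{GabardSoul}, and filling in bounded complementary components is a standard device for open surfaces \cite{AS}. Recently Hern\'andez-Guti\'errez and Rios-Mendoza \cite{HR} gave a simplified treatment of ends of manifolds, including short and long ends. We have seen only excerpts of their paper and use nothing from it; the only earlier proof of Theorem~\ref{thm:main} known to us is that of \cite{FV}.

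Section~\ref{sec:ends} fixes definitions, Section~\ref{sec:criterion} proves the first observation, and Section~\ref{sec:bagpipe} proves the second and deduces Theorem~\ref{thm:main}. Appendix~\ref{app} explains why one of the formulations of the converse in \cite{FV} has to be read as (b)$\Rightarrow$(a).

\section{The Freudenthal compactification and its ends}
\label{sec:ends}

Let $M$ be a manifold. We write $\cl(Y)$, $\Int Y$ and $\partial Y$ for closure, interior and frontier in $M$, and call $Y$ \emph{bounded} if $\cl(Y)$ is compact. A subset of $M$ is Lindel\"of exactly when it is covered by countably many charts. Hence Lindel\"of sets are second countable and have open Lindel\"of neighborhoods, and subsets and countable unions of Lindel\"of sets are Lindel\"of.

\subsection{The compactification}
An \emph{end} of $M$ is a function $e$ that assigns to each compact $C\subseteq M$ a component $e(C)$ of $M\ssm C$, with $e(C')\subseteq e(C)$ whenever $C\subseteq C'$. Let $\ce(M)$ be the set of ends, let $\cf(M)=M\cup\ce(M)$, and put
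\[
V(C,e)=e(C)\cup\{e'\in\ce(M) : e'(C)=e(C)\}.
\]
These sets and the open subsets of $M$ form a base for a topology on $\cf(M)$. It is classical \cite{Freudenthal,Raymond} that $\cf(M)$ is compact Hausdorff, that $M$ is open and dense in it, and that the sets $V(C,e)$ form a neighborhood base at $e$ as $C$ varies. This is the Freudenthal compactification used in \cite[\S2.1]{FV}. We write $\overline Y$ for closure in $\cf(M)$.

\begin{Lem}
\label{lem:basic}
Let $e$ be an end and let $Y\subseteq M$.
\begin{enumerate}[(i)]
\item If $Y$ is connected, $Y$ misses the compact set $C$, and $e\in\overline Y$, then $Y\subseteq e(C)$ and all ends in $\overline Y$ belong to $V(C,e)$.
\item If $Y$ is closed and $\partial Y$ is compact, then either $V(\partial Y,e)\subseteq\overline Y$ or $V(\partial Y,e)\cap \overline Y=\varnothing$. In particular $\overline Y\ssm\partial Y$ is open in $\cf(M)$.
\end{enumerate}
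\end{Lem}

\begin{proof}
(i) The set $Y$ meets $V(C,e)$, so it meets the component $e(C)$ and lies inside it. The same applies to any other end $e'\in\overline Y$, whence $e'(C)=e(C)$.

(ii) The connected set $e(\partial Y)$ is either contained in $Y$ or disjoint from $Y$, and it is dense in the open set $V(\partial Y,e)$.
\end{proof}

\subsection{Short ends, long ends, and type I}

\begin{Def}
An end is \textbf{short} if it is a $G_\delta$ point of $\cf(M)$, and \textbf{long} if no countable subset of $\cf(M)$ accumulates at it. We say $M$ has the \textbf{EDP} if it has no other kind of end. We say $M$ is of \textbf{type I} if $M=\bigcup_{\alpha<\omega_1}M_\alpha$ for open Lindel\"of sets $M_\alpha$ with $\cl(M_\alpha)\subseteq M_\beta$ whenever $\alpha<\beta$.
\end{Def}

\section{A Lindel\"of criterion in terms of ends}
\label{sec:criterion}

In this section $M$ may have any dimension.

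\begin{Lem}
\label{lem:countable}
If a closed set $X\subseteq\cf(M)$ contains only countably many ends, all of them short, then $X\cap M$ is $\sigma$-compact.
\end{Lem}

\begin{proof}
For each end $e\in X$ choose countably many open sets with intersection $\{e\}$, and let $\mathcal O$ be the countable family of all these sets. Given $x\in X\cap M$, the members of $\mathcal O$ that omit $x$ cover the compact set $X\cap\ce(M)$, so finitely many of them, say $O_1,\dots,O_k$, already do. Then $X\ssm(O_1\cup\dots\cup O_k)$ is a compact subset of $M$ containing $x$. There are only countably many sets of this form.
\end{proof}

\begin{Prop}
\label{prop:lindelof}
Suppose that $\ce(M)$ is countable, or that $M$ is of type I and $\ce(M)$ is second countable. If $X\subseteq\cf(M)$ is closed and contains only short ends, then $X\cap M$ is Lindel\"of.
\end{Prop}

\begin{proof}
The first case is Lemma~\ref{lem:countable}. In the second, countably many of the sets $V(C,e)\cap\ce(M)$ form a base for $\ce(M)$. So there are compact sets $C_1,C_2,\dots$ such that any two distinct ends differ on some $C_n$. Choose a nonempty $M_\alpha$ containing every $C_n$, and let $D$ be a component of $M\ssm\cl(M_\alpha)$.

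By Lemma~\ref{lem:basic}(i), $\overline D$ contains at most one end. Lemma~\ref{lem:countable}, applied to $X\cap\overline D$, shows that $X\cap D$ is Lindel\"of.

Since $M$ is connected, the open set $D$ has a frontier point. That point lies in $\cl(M_\alpha)\subseteq M_{\alpha+1}$, so $D$ meets $M_{\alpha+1}$. As $M_{\alpha+1}$ is second countable, there are only countably many components $D$. Thus $X\cap M$ is covered by $M_{\alpha+1}$ and countably many Lindel\"of sets $X\cap D$.
\end{proof}

The case $X=\cf(M)$ is the metrizability criterion of \cite[Theorem 3.3]{FV}.

\section{The general bagpipe theorem}
\label{sec:bagpipe}

A \emph{surface} is a connected Hausdorff $2$-manifold with possibly empty boundary, and a \emph{subsurface} of a $2$-manifold $M$ is a closed subset that is a surface. By invariance of domain, the boundary of a subsurface is its frontier. We use the following classical facts (see \cite{AS,Moise}).
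\begin{enumerate}[(S1)]
\item Every compact subset of $M$ lies in the interior of a compact subsurface. (Place it in a connected open Lindel\"of set, triangulate that set by Rad\'o's theorem, and take a regular neighborhood of a large connected finite subcomplex.)
\item The boundary circles of a compact subsurface $K$ have annular neighborhoods, by the Schoenflies theorem. So $M\ssm\Int K$ is a finite disjoint union of subsurfaces, each bounded by some of these circles.
\item A compact surface with at least two boundary circles has $\chi\le0$, with equality only for the annulus.
\end{enumerate}

\subsection{Long pipes}

\begin{Def}
\label{def:pipe}
A \textbf{long plane} is a $2$-manifold $D=\bigcup_{\alpha<\omega_1}\Delta_\alpha$, where the $\Delta_\alpha$ are closed disks and $\Delta_\alpha\subseteq\Int\Delta_\beta$ for $\alpha<\beta$. Removing a point from $D$ gives a \textbf{long pipe}. Removing the interior of a closed disk gives a \textbf{bordered long pipe}. In either case, the \textbf{tails} of the pipe are the sets $D\ssm\Int\Delta_\alpha$, for $\alpha$ so large that $\Int\Delta_\alpha$ contains the point or disk in question.
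\end{Def}

By the Jordan--Schoenflies theorem this agrees with \cite[Definition 4.10]{FV}, where the open disks $\Int\Delta_\alpha$ are used, and the interior of a bordered long pipe is a long pipe. A tail is itself a bordered long pipe, and its complement in the pipe is Lindel\"of. Each Lindel\"of subset of $D$ lies in some $\Int\Delta_\alpha$. Hence each Lindel\"of subset of a pipe misses a tail, and bordered long pipes are $\omega$-bounded. They are also connected and non-compact.

\begin{Lem}
\label{lem:pipe-end}
A bordered long pipe $A$ in a $2$-manifold $M$ is closed in $M$, and $\overline A=A\cup\{e\}$ for a single end $e$. This end is long, and it is isolated in $\ce(M)$.
\end{Lem}

\begin{proof}
Being $\omega$-bounded, $A$ contains the limit of each of its sequences that converges in $M$, so it is closed. It is not compact, so $\overline A$ contains an end $e$. Any compact $C\subseteq M$ misses some tail $T$ of $A$. Since $A\ssm T$ is bounded, all ends in $\overline A$ lie in $\overline T$, and by Lemma~\ref{lem:basic}(i) they agree on $C$. Hence $e$ is unique.

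By Lemma~\ref{lem:basic}(ii), $A\cup\{e\}$ is a neighborhood of $e$, so $e$ is isolated in $\ce(M)$. Countable subsets of $A$ have compact closure in $A$, so $e$ is long.
\end{proof}

\subsection{The Bagpipe Theorem}

\begin{Thm}[Nyikos]
\label{thm:nyikos}
Let $N$ be an $\omega$-bounded $2$-manifold and let $C\subseteq N$ be compact. There is a compact subsurface $K$ with $C\subseteq\Int K$ such that $N\ssm\Int K$ is a finite disjoint union of bordered long pipes.
\end{Thm}

\begin{proof}
Call a compact subsurface \emph{full} if its complement has no bounded component. By (S2), any compact subsurface becomes full when its bounded complementary components are added to it. Lindel\"of subsets of $N$ are separable, hence bounded. So by (S1), \emph{every Lindel\"of subset of $N$ lies in the interior of a full subsurface}.

Let $K$ and $K'$ be full with $K\subseteq\Int K'$, and let $R$ be a component of $K'\ssm\Int K$. Then $R$ has a boundary circle in $\partial K$, because $K'$ is connected. It also has one in $\partial K'$, since otherwise $R\ssm\partial K$ would be a bounded component of $N\ssm K$. By (S3),
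\begin{equation}
\label{eq:chi}
\chi(K')=\chi(K)+\sum_R\chi(R)\le\chi(K),
\end{equation}
with equality only if every $R$ is an annulus joining $\partial K$ to $\partial K'$.

Any countably many full subsurfaces lie in the interior of a single one, so by \eqref{eq:chi} their Euler characteristics cannot tend to $-\infty$. We may therefore fix $K$ of least Euler characteristic among the full subsurfaces with $C\subseteq\Int K$.

Recursively choose full subsurfaces $K_\alpha$, for $\alpha<\omega_1$, each containing $K$ and all the earlier ones in its interior. Their union is open. It is also closed, because any sequence in it lies in a single $K_\alpha$. So it is all of $N$.

By minimality, equality holds in \eqref{eq:chi} for $K'=K_\alpha$. Thus $K_\alpha\ssm\Int K$ is a disjoint union of annuli $R_\alpha(c)$, one for each boundary circle $c$ of $K$. For $\alpha<\beta$, connectedness gives $R_\alpha(c)\subseteq R_\beta(c)\ssm\partial K_\beta$. Hence the sets $A(c)=\bigcup_\alpha R_\alpha(c)$ partition $N\ssm\Int K$ into relatively open pieces. Attaching a disk along $c$ turns the annuli $R_\alpha(c)$ into closed disks, each in the interior of the later ones. It therefore turns $A(c)$ into a long plane, and $A(c)$ is a bordered long pipe.
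\end{proof}

\begin{Prop}
\label{prop:nbhd}
Let $e$ be a long end of a $2$-manifold $M$ that is isolated in $\ce(M)$, and let $O$ be a neighborhood of $e$ in $\cf(M)$. Then $M$ contains a bordered long pipe $A$ with $e\in\overline A\subseteq O$.
\end{Prop}

\begin{proof}
We may assume that $O$ is closed and contains no other end. By (S1) there is a compact subsurface $K$ with $e(K)\subseteq O$. By (S2), $T=\cl(e(K))$ is a subsurface bounded by finitely many circles, and $\overline T=T\cup\{e\}\subseteq O$. Since $e$ is long, $T$ is $\omega$-bounded.

Cap the boundary circles of $T$ with disks, and apply Theorem~\ref{thm:nyikos} to the resulting $\omega$-bounded $2$-manifold, with $C$ the union of the disks. We obtain finitely many bordered long pipes in $T$ that cover all of $T$ except a bounded set. One of them has $e$ in its closure.
\end{proof}

\subsection{The General Bagpipe Theorem}

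\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{(a)$\Rightarrow$(b), and the countable case.}
Assume either (a), or that $M$ has the EDP and $\ce(M)$ is countable. Countable compact Hausdorff spaces are second countable, so $\ce(M)$ is second countable in both cases. A non-isolated end is then the limit of a sequence of other ends, and so is not long. Hence the long ends are isolated and form a countable set $\{e_1,e_2,\dots\}$.

Using Proposition~\ref{prop:nbhd} and Lemma~\ref{lem:pipe-end}, successively choose bordered long pipes $A_i$ such that $\overline{A_i}=A_i\cup\{e_i\}$ misses the closed set $\bigcup_{j<i}\overline{A_j}$. By Lemma~\ref{lem:basic}(ii),
\[
X=\cf(M)\ssm\bigcup_i\bigl(\Int A_i\cup\{e_i\}\bigr)
\]
is closed, and by the EDP it contains only short ends. Proposition~\ref{prop:lindelof} shows that $X\cap M$, the complement of the long pipes $\Int A_i$, is Lindel\"of.

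\emph{(b)$\Rightarrow$(c).}
The given pipes $P_i$ are open, by invariance of domain. Let $W$ be an open Lindel\"of set containing $M\ssm\bigcup_iP_i$, and choose a tail $A_i$ of $P_i$ that misses the Lindel\"of set $W\cap P_i$. The open sets $W,P_1,P_2,\dots$ cover $M$ and each meets at most one $A_i$, so the $A_i$ form a locally finite family. They are closed by Lemma~\ref{lem:pipe-end}. Thus $U=M\ssm\bigcup_iA_i$ is open. It is Lindel\"of, being covered by $W$ and the sets $P_i\ssm A_i$.

The set $\cl(U)=U\cup\bigcup_i\partial A_i$ meets each $P_i$ in a punctured closed disk. It is connected, since a separation of it would extend to a separation of $M$ on adding each $A_i$ to the part containing the circle $\partial A_i$. So $\cl(U)$ is a surface whose boundary components are these circles.

\emph{(c)$\Rightarrow$(a).}
Let $A_i$ be the given pipes. For large $\alpha<\omega_1$, let $T_{i,\alpha}$ be the tail of $A_i$ with index $\alpha$, and put $M_\alpha=M\ssm\bigcup_iT_{i,\alpha}$. These sets are Lindel\"of, they are open by local finiteness, and they cover $M$. For $\alpha<\beta$ we have $T_{i,\beta}\subseteq\Int T_{i,\alpha}$, so $\cl(M_\alpha)\subseteq M_\beta$. Hence $M$ is of type I.

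Let $e_i$ be the end in $\overline{A_i}$; it is long and isolated by Lemma~\ref{lem:pipe-end}. The closed set $B=M\ssm\bigcup_i\Int A_i=U\cup\bigcup_i\partial A_i$ is locally compact and Lindel\"of. So there are compact sets $K_1,K_2,\dots$ such that every compact subset of $B$ lies in one of them.

We claim that, for every end $e$ other than the $e_i$, the sets $V(K_n,e)$ form a neighborhood base at $e$. Let $C\subseteq M$ be compact. Choose $K_n$ to contain $C\cap B$, as well as $\partial A_i$ for each of the finitely many $A_i$ that meet $C$. By Lemma~\ref{lem:basic}(ii), $e(K_n)\subseteq e(\partial A_i)$ misses each such $A_i$. Therefore $e(K_n)$ misses $C$, and Lemma~\ref{lem:basic}(i) gives $V(K_n,e)\subseteq V(C,e)$. This proves the claim.

In particular every such $e$ is short, so $M$ has the EDP. For fixed $n$, the distinct sets $V(K_n,e)$ with $e\in\ce(M)$ are disjoint, open, and cover the compact set $\ce(M)$, so there are finitely many of them. As $n$ varies, their traces on $\ce(M)$ and the singletons $\{e_i\}$ form a countable base.
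\end{proof}

\appendix

\section{A separable bag that is not Lindel\"of}
\label{app}

In \cite[Theorem 4.16(2)]{FV}, condition (a) is derived from the existence of an open Lindel\"of set $U$ such that $M\ssm\cl(U)$ is a countable disjoint union of long pipes. When $\cl(U)$ is Lindel\"of, this is (b)$\Rightarrow$(a). That is automatic if $M$ is of type I, as is assumed in \cite[Theorem 1.4]{FV}, because $U$ then lies in some $M_\alpha$.

In general the requirement on $\cl(U)$ cannot be dropped. Let $S$ be a separable $2$-manifold that is not Lindel\"of, such as the doubled Pr\"ufer surface \cite[Appendix B]{FV}. Form $M$ by replacing a closed disk in $S$ with a bordered long pipe $A$. Let $U$ be the union of countably many charts in $M\ssm A$ that cover a countable dense subset of $M\ssm A$. Then $U$ is open and Lindel\"of, and $M\ssm\cl(U)=\Int A$ is a long pipe. But $\cl(U)$ is $S$ minus an open disk, which is not Lindel\"of, so $M$ is not of type I.

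\end{document}
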